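\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\NN}{\mathbb N}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\lrw}{\operatorname{lrw}}
\newcommand{\Gmon}{G_\varphi^{\mathrm{mon}}}
\newcommand{\Gsp}{G_\varphi^{\mathrm{sp}}}
\newcommand{\Gbip}{G_\varphi^{\mathrm{bip}}}

\title{A Single-Layer Reduction for Domination-Type Problems\\
Parameterized by Rank-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
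Liu and Meng (2026) showed that the Exponential Time Hypothesis (ETH) excludes \(2^{o(w^2)}n^{O(1)}\)-time algorithms, where \(w\) is the rank-width, for Dominating Set, for its independent, connected, and total variants, and for two families of \((\sigma,\rho)\)-set problems. Their reduction stores one copy of the truth assignment per clause and synchronizes the copies by an equality gadget. We give a simpler proof of their main theorem, including all graph-class restrictions and counting statements, that needs neither the copies nor the gadget. The assignment is a single \(k\times k\) matrix, which is chosen row by row and read column by column. Each clause points to the first column that satisfies it. The reduction is parsimonious, accepts clauses of any length, and produces graphs with \(O(mk2^k)\) vertices from formulas with \(m\) clauses. For the four classical problems it supplies a vertex order of width at most \(3k+1\).
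\end{abstract}

\section{Introduction}
\label{sec:introduction}

Dynamic programming for domination keeps \(2^{O(w^2)}\) states at a cut of rank \(w\) over \(\F\). To show that the square is needed, a reduction must make \(k^2\) bits of information available through cuts of rank \(O(k)\). This paper gives a short way of doing so. We begin with the problems and the known bounds, and then explain what changes in the proof.

\subsection{Domination and the \texorpdfstring{\((\sigma,\rho)\)}{(sigma,rho)} framework}

Let \(\sigma\) and \(\rho\) be sets of nonnegative integers. Following Telle~\cite{telle}, call a vertex set \(S\) of a graph a \emph{\((\sigma,\rho)\)-set} if
\[
  |N(v)\cap S|\in\sigma\quad\text{for all }v\in S,
  \qquad
  |N(v)\cap S|\in\rho\quad\text{for all }v\notin S.
\]
Dominating sets arise when \(\sigma\) is unrestricted and \(\rho\) consists of the positive integers. Restricting \(\sigma\) to \(\{0\}\) gives independent domination, and restricting it to the positive integers gives total domination. Connected domination imposes a global condition and falls outside the framework.

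\subsection{Rank-width and domination algorithms}

Rank-width is due to Oum and Seymour~\cite{oum-seymour}. On graphs of rank-width \(w\), a smallest \((\sigma,\rho)\)-set can be found in time \(2^{O(w^2)}n^{O(1)}\) whenever each of the two sets is finite or cofinite, by work of Bui-Xuan, Telle, and Vatshelle~\cite{btv}. Bergougnoux and Kant\'e~\cite{bk} reached the same bound for Connected Dominating Set.

Bergougnoux, Korhonen, and Nederlof~\cite{bkn} proved the first lower bounds with a quadratic exponent, among them bounds for Independent Set and Weighted Dominating Set under ETH. Liu and Meng~\cite{liu-meng} then removed the weights and covered many other domination problems. Both papers create a copy of the assignment for every clause and force the copies to agree. The proof of Liu and Meng is the only earlier proof of their theorem that we know.

Preprints from October 2026 report subexponential algorithms for 3-SAT and its counting version, which would refute ETH and \(\#\mathrm{ETH}\); see the accounts in~\cite{kundu,molter}. We make no use of these algorithms. Molter~\cite{molter} observed that the monopolar construction of Liu and Meng also yields a lower bound under \(\mathrm{FPT}\neq\mathrm W[1]\). Our reductions are unconditional and keep this feature (Remark~\ref{rem:w1}).

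\subsection{Our results}

We give a new, self-contained proof of the following theorem.

\begin{theorem}[Main theorem; Liu and Meng~{\cite[Theorem~1.1]{liu-meng}}]
\label{thm:main}
Let \(w\) be the rank-width, the linear rank-width, the width of a supplied vertex order, or the width of a supplied rank-decomposition. Under ETH, no \(2^{o(w^2)}n^{O(1)}\)-time algorithm decides whether there is a solution of size at most a given target, for any of these problems and graph classes:
\begin{enumerate}[label=\textup{(\roman*)}]
  \item Dominating Set, on each of the classes of monopolar graphs, split graphs, and bipartite graphs of diameter at most four;
  \item Independent Dominating Set, on monopolar graphs;
  \item Connected Dominating Set and Total Dominating Set, on each of the classes of split graphs and bipartite graphs of diameter at most four;
  \item \((\sigma,\rho)\)-Set for a fixed pair with \(\rho\) cofinite and \(0\notin\rho\),
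  \begin{enumerate}[label=\textup{(\alph*)}]
    \item on monopolar graphs, if \(0\in\sigma\) and \(1\in\rho\);
    \item on split graphs, if \(\sigma\) is cofinite.
  \end{enumerate}
\end{enumerate}
Under \(\#\mathrm{ETH}\), no such algorithm counts the solutions of size at most the target, or those of size exactly the target. The reductions are parsimonious at the target size.
\end{theorem}

Table~\ref{tab:comparison} compares the two reductions for Dominating Set.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}lll@{}}
\toprule
 & Liu and Meng~\cite{liu-meng} & This paper\\
\midrule
Copies of the assignment & \(m\) & one\\
Testing vertices & clause vertices and equality checkers & column checkers\\
Target size & \(km\) & \(k+m\)\\
Number of vertices & \(O(mk4^k)\), with their smaller checker & \(O(mk2^k)\)\\
Width of the supplied order & at most \(4k+2\) or \(4k+3\) & at most \(3k+1\)\\
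\bottomrule
\end{tabular}
\caption{The reductions on a formula with \(k^2\) variables and \(m\) clauses. In both, the bipartite instances have a target larger by one.}
\label{tab:comparison}
\end{table}

\subsection{Proof ideas and organization}

A solution selects one vertex \(u_{a,x}\) for each row \(a\) of a \(k\times k\) assignment matrix, where \(x\in\F^k\) is the content of that row. Consider a vertex labeled by a column index \(j\) and a vector \(p\in\F^k\), and join it to \(u_{a,x}\) when \(x_j\neq p_a\). The selected rows fail to dominate it exactly when column \(j\) equals \(p\). These adjacencies have rank at most \(2k\), however many such vertices we create. Hence all clauses can read the columns of \emph{the same} matrix. A clause is true when some column satisfies it, so we let the clause select the index of that column. Requiring the first such index makes the selection unique.

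Several ingredients come from earlier work. Encoding \(k^2\) variables by \(k\) groups of row vertices is the idea of Bergougnoux, Korhonen, and Nederlof~\cite{bkn}, whose clause gadget also selects a witness, namely a literal. The rule \(x_j\neq p_a\) is one half of the standard-basis equality checker in~\cite[Appendix~A]{liu-meng}. From that paper we also take the two guards per group, the split completion, the hub, and the padding of neighbor counts by forced vertices. Pairs of guards appear already in the textbook reduction from Multicolored Independent Set to Dominating Set~\cite[Chapter~13]{cygan}. What is new is the use of these half-checkers, together with a column pointer, to test the clauses directly. We also treat every forced vertex as a group of size one, so that one normal-form lemma and one width calculation serve all cases.

Section~\ref{sec:preliminaries} sets up the definitions. Section~\ref{sec:ds} contains the reduction and proves part~(i). Section~\ref{sec:variants} derives parts~(ii) and~(iii), and Section~\ref{sec:sigma-rho} proves part~(iv).

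\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Notation, graph classes, and domination problems}

We write \([k]=\{1,\ldots,k\}\) and \(\NN=\{0,1,\ldots\}\). Graphs are finite and simple, and \(n\) is the number of vertices. A graph is \emph{monopolar} if deleting some independent set leaves a disjoint union of cliques, and \emph{split} if deleting some independent set leaves a single clique.

A set \(D\) is \emph{dominating} if each vertex outside \(D\) has a neighbor in \(D\). Such a set is called \emph{independent}, \emph{connected}, or \emph{total} if \(G[D]\) is edgeless, is connected, or has no isolated vertex, respectively.

\subsection{Cut-rank, rank-width, and linear rank-width}

The \emph{rank} of a cut \((L,V(G)\setminus L)\) is the rank over \(\F\) of the adjacency submatrix with rows \(L\) and columns \(V(G)\setminus L\). The \emph{width} of a vertex order is the largest rank of a cut in which \(L\) is a prefix. The minimum over all orders is the \emph{linear rank-width} \(\lrw(G)\). A \emph{rank-decomposition} is a subcubic tree whose leaves are the vertices of \(G\). Each tree edge defines a cut, the largest rank of these cuts is the width of the decomposition, and the minimum width is the \emph{rank-width} \(\rw(G)\). Attaching the vertices to a path in a given order produces a rank-decomposition in which every cut splits off a prefix or a single vertex. Its width is at most that of the order.

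Given a cut, the \emph{contribution} of an edge set is the rank of the cut in the graph that has only those edges. We use two elementary facts.
\begin{enumerate}[label=(R\arabic*)]
  \item If the edges are partitioned into classes, the rank of the cut is at most the sum of their contributions, since matrix rank is subadditive.
  \item Edges that can be covered by \(s\) vertices contribute at most \(s\), since the nonzero entries then lie in a total of \(s\) rows and columns.
\end{enumerate}

\subsection{ETH, \#ETH, and the source problem}

ETH~\cite{ip} excludes a \(2^{o(N)}(N+m)^{O(1)}\)-time algorithm for satisfiability of 3-CNF formulas with \(N\) variables and \(m\) clauses. Its counterpart \(\#\mathrm{ETH}\)~\cite{dell} excludes such an algorithm for counting their satisfying assignments.

Fix a vertex-subset problem and a graph class. An \emph{encoding of width \(W(k)\)} takes a CNF formula \(\varphi\) with \(k^2\geq4\) variables and \(m\geq1\) clauses of any length. In time \(2^{O(k)}m^{O(1)}\) it returns a graph in the class, a vertex order of width at most \(W(k)\), and a target \(d\). We require that the solutions of size at most \(d\) all have size \(d\) and are in bijection with the satisfying assignments of \(\varphi\).

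\begin{lemma}[From encodings to lower bounds]
\label{lem:transfer}
If a problem has an encoding of width \(O(k)\) on a graph class, then all conclusions of Theorem~\ref{thm:main} hold for that problem and class.
\end{lemma}

\begin{proof}
Given a formula with \(N\) variables, put \(k=\max\{2,\lceil\sqrt N\rceil\}\). Add \(k^2-N\) variables and force them to be false by unit clauses; this preserves the number of satisfying assignments. Apply the encoding, and turn the order into a rank-decomposition if one is required. All four choices of \(w\) are then at most \(ck\) for a constant \(c\). If \(f(w)=o(w^2)\), then \(\max_{w\leq ck}f(w)=o(N)\). So a \(2^{f(w)}n^{O(1)}\)-time algorithm for the decision problem, or for either counting problem, decides the formula or counts its satisfying assignments in time
\[
  2^{o(N)+O(\sqrt N)}(N+m)^{O(1)}=2^{o(N)}(N+m)^{O(1)}.\qedhere
\]
\end{proof}

\begin{remark}[A weaker hypothesis]
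\label{rem:w1}
Say that \(f\) is \emph{effectively} \(o(g)\) if, given a positive integer \(s\), one can compute a threshold beyond which \(f\leq g/s\). If CNF-SAT with unrestricted clause length can be solved in time \(2^{f(N)}(N+m)^{O(1)}\) with \(f\) effectively \(o(N)\), then \(\mathrm{FPT}=\mathrm W[1]\); see~\cite[Table~1]{molter} and~\cite[Proposition~A.1]{kundu}. The proof above preserves effectiveness and does not restrict clause length. Thus all decision bounds in Theorem~\ref{thm:main} also hold under \(\mathrm{FPT}\neq\mathrm W[1]\), for exponents that are effectively \(o(w^2)\).
\end{remark}

\section{The unweighted Dominating Set lower bound}
\label{sec:ds}

This section builds the graph on which all later results rest.

\begin{theorem}[Dominating Set]
\label{thm:ds}
Dominating Set has encodings of width \(3k+1\) on monopolar graphs, on split graphs, and on bipartite graphs of diameter at most four.
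\end{theorem}

\subsection{Construction}

Let \(\varphi\) have clauses \(C_1,\ldots,C_m\) and variables \(v_{a,j}\) with \(a,j\in[k]\). We regard an assignment as a matrix \(X\in\F^{k\times k}\) and denote its \(j\)-th column by \(X^j\). For \(j\in[k]\) and \(p\in\F^k\), say that \((j,p)\) \emph{satisfies} \(C_h\) if the partial assignment \(v_{1,j}=p_1,\ldots,v_{k,j}=p_k\) makes a literal of \(C_h\) true. Then \(X\) satisfies \(C_h\) if and only if \((j,X^j)\) does for some \(j\).

The \emph{base graph} \(B_\varphi\) has the following vertices and edges.

\paragraph{Groups and guards.}
There are \(k\) \emph{row groups} and \(m\) \emph{pointer groups},
\[
  R_a=\{u_{a,x}:x\in\F^k\}\quad(a\in[k]),
  \qquad
  P_h=\{y_{h,i}:i\in[k]\}\quad(h\in[m]).
\]
Their members are the \emph{choice vertices}. Each group receives two \emph{guards}, which are new vertices joined to all members of the group.

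\paragraph{Column checkers.}
There is a \emph{checker} \(c_{h,j,p}\) for each \(h\in[m]\), \(j\in[k]\), and \(p\in\F^k\). Its neighbors are given by
\begin{align}
  c_{h,j,p}\sim u_{a,x}&\iff x_j\neq p_a,
  \label{eq:row}\\
  c_{h,j,p}\sim y_{h,i}&\iff
  \begin{cases}
    i\leq j,&\text{if \((j,p)\) satisfies \(C_h\)},\\
    i\neq j,&\text{otherwise}.
  \end{cases}
  \label{eq:pointer}
\end{align}

\paragraph{The three instances.}
From \(B_\varphi\) we obtain
\begin{itemize}
  \item \(\Gmon\), by turning each group into a clique;
  \item \(\Gsp\), by turning the set of all choice vertices into a clique;
  \item \(\Gbip\), by adding a \emph{hub} \(z\) joined to all choice vertices, and making \(\{z\}\) one more group with two guards of its own.
\end{itemize}
In each instance the target \(d\) is the number of groups. The graphs have \(O(mk2^k)\) vertices and can be written down in time \(2^{O(k)}m^{O(1)}\).

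Guards and checkers together form an independent set, so \(\Gmon\) is monopolar and \(\Gsp\) is split. In \(\Gbip\), both \(N(z)\) and its complement are independent. Moreover, every vertex is within distance two of \(z\), since \(c_{h,j,p}\) is adjacent to any \(u_{1,x}\) with \(x_j\neq p_1\). Hence \(\Gbip\) is bipartite of diameter at most four.

\subsection{Tight-budget normal form}

A \emph{transversal} is a set that consists of exactly one vertex from each group. We state the next lemma for general \((\sigma,\rho)\) so that Section~\ref{sec:sigma-rho} can use it too. For dominating sets, \(\min\rho=1\).

\begin{lemma}[Normal form]
\label{lem:normal}
Suppose that a graph has \(d\) disjoint groups, each with two guards of its own that lie in no group. If each guard has fewer than \(\min\rho\) neighbors outside its group, then every \((\sigma,\rho)\)-set \(S\) with \(|S|\leq d\) is a transversal.
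\end{lemma}

\begin{proof}
If \(S\) misses a group, then both of its guards have fewer than \(\min\rho\) neighbors in \(S\), so both belong to \(S\). Thus each group together with its guards contains at least one vertex of \(S\), and at least two if the group is missed. These \(d\) sets are disjoint and \(|S|\leq d\). So no group is missed, and one vertex per group accounts for all of \(S\).
\end{proof}

\subsection{The column checker}

Call a transversal of \(B_\varphi\) \emph{valid} if it contains a neighbor of every checker.

\begin{lemma}[Column test]
\label{lem:column}
The valid transversals of \(B_\varphi\) are in bijection with the satisfying assignments of \(\varphi\).
\end{lemma}

\begin{proof}
A transversal amounts to a matrix \(X\), whose rows are given by the selected row vertices, together with one pointer \(y_{h,i_h}\) for each \(h\in[m]\). By~\eqref{eq:row}, the checker \(c_{h,j,p}\) is adjacent to no selected row vertex exactly when \(X_{a,j}=p_a\) for all \(a\), that is, when \(p=X^j\). The transversal is therefore valid if and only if
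\[
  c_{h,j,X^j}\sim y_{h,i_h}\qquad\text{for all }h\in[m],\ j\in[k].
\]
Let \(J_h\) be the set of indices \(j\) for which \((j,X^j)\) satisfies \(C_h\). By~\eqref{eq:pointer}, the displayed condition says that \(i_h\leq j\) for all \(j\in J_h\) and \(i_h\neq j\) for all \(j\notin J_h\). Equivalently, \(J_h\) is nonempty and \(i_h=\min J_h\). Hence \(X\) extends to exactly one valid transversal if it satisfies every clause, and to none otherwise.
\end{proof}

\subsection{A supplied order of width at most \texorpdfstring{\(3k+1\)}{3k+1}}

Divide the vertices of \(B_\varphi\) into blocks. A \emph{row block} consists of a group \(R_a\) and its guards. A \emph{clause block} consists of a group \(P_h\), its guards, and the checkers \(c_{h,j,p}\) with that index \(h\). Let \(\pi\) list the row blocks one after another and then the clause blocks, with any order inside a block. In \(\Gbip\), put the hub and its guards first.

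\begin{lemma}[Width]
\label{lem:width}
In each of the three instances, \(\pi\) has width at most \(3k+1\).
\end{lemma}

\begin{proof}
Fix a prefix cut and note that it splits at most one block. We apply (R1) to three classes of edges.

\emph{Edges between row vertices and checkers contribute at most \(2k\).} Let \(e_1,\ldots,e_k\) be the standard basis of \(\F^k\). The adjacency entry of \(u_{a,x}\) and \(c_{h,j,p}\) is
\[
  x_j+p_a=\bigl\langle (x,e_a),\,(e_j,p)\bigr\rangle,
\]
an inner product in \(\F^{2k}\). So these entries form a matrix of rank at most \(2k\). All row vertices precede all checkers, so the crossing edges of this class are described by a submatrix of it.

\emph{The other edges of \(B_\varphi\) contribute at most \(k\).} Each lies within a block, so only those in the split block cross the cut. They are covered by the two guards in a row block, and by the \(k\geq2\) pointers in a clause block. Now use (R2).

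\emph{The edges added to \(B_\varphi\) contribute at most one.} In \(\Gmon\) and \(\Gsp\), those that cross come from a single clique and form a complete bipartite graph. In \(\Gbip\), they are covered by \(z\).
\end{proof}

\subsection{Correctness and parsimony}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
In each instance, Lemma~\ref{lem:normal} shows that every dominating set of size at most \(d\) is a transversal, and so has size \(d\). Any transversal dominates all guards. It also dominates all choice vertices, through the clique edges or through the hub, which it must contain. No added edge meets a checker. Hence the dominating sets of size at most \(d\) are exactly the valid transversals of \(B_\varphi\), with \(z\) added in the case of \(\Gbip\). Lemma~\ref{lem:column} gives the bijection, and Lemma~\ref{lem:width} gives the width.
\end{proof}

\section{Independent, connected, and total domination}
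\label{sec:variants}

The three variants need no change to the instances.

\begin{theorem}[Three variants]
\label{thm:variants}
Independent Dominating Set has an encoding of width \(3k+1\) on monopolar graphs. Connected Dominating Set and Total Dominating Set have encodings of width \(3k+1\) on split graphs and on bipartite graphs of diameter at most four.
\end{theorem}

\begin{proof}
A transversal has at least two vertices. It induces an edgeless graph in \(\Gmon\), a clique in \(\Gsp\), and a star in \(\Gbip\). So every dominating set of size at most \(d\) is independent in the first graph, and is both connected and total in the other two. Since every solution of a variant is a dominating set, the encodings of Theorem~\ref{thm:ds} serve for the variants as well.
\end{proof}

\section{The \texorpdfstring{\((\sigma,\rho)\)}{(sigma,rho)} framework}
\label{sec:sigma-rho}

A constant number of singleton groups is enough to shift the neighbor counts into the permitted ranges. One construction handles both families of pairs.

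\begin{theorem}[Cofinite \(\rho\)]
\label{thm:sigma-rho}
Fix \(\sigma,\rho\subseteq\NN\) with \(\rho\) cofinite and \(0\notin\rho\). Then \((\sigma,\rho)\)-Set has an encoding of width \(3k+O(1)\)
\begin{enumerate}[label=\textup{(\alph*)}]
  \item on monopolar graphs, if \(0\in\sigma\) and \(1\in\rho\);
  \item on split graphs, if \(\sigma\) is cofinite.
\end{enumerate}
\end{theorem}

\subsection{Construction}

Put \(q=\max(\NN\setminus\rho)\) and \(r=\min\rho\), so that \(1\leq r\leq q+1\). Fix a constant \(b>q\). In case~(b), take \(b\) large enough that \(\sigma\) contains every integer from \(b\) on. Extend \(B_\varphi\) as follows.
\begin{enumerate}
  \item Add a set \(Z\) of \(b\) vertices. Make each of them a singleton group with two guards of its own.
  \item Join each checker to \(q\) vertices of \(Z\).
  \item For every group \(A\), old or new, join each guard of \(A\) to \(r-1\) vertices of \(Z\setminus A\). There are enough of them, because \(b-1\geq q\geq r-1\).
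  \item In case~(a), turn each group into a clique. In case~(b), turn the union of all groups into a clique.
\end{enumerate}
Call the result \(H_\varphi\). The target is again the number of groups, \(d=k+m+b\). Guards and checkers still form an independent set, so \(H_\varphi\) is monopolar in case~(a) and split in case~(b).

\subsection{Correctness and width}

\begin{proof}[Proof of Theorem~\ref{thm:sigma-rho}]
By Lemma~\ref{lem:normal}, only transversals can be \((\sigma,\rho)\)-sets of size at most \(d\). A transversal of \(H_\varphi\) has the form \(S=Z\cup D\), where \(D\) is a transversal of \(B_\varphi\). We count the neighbors in \(S\) of each kind of vertex.
\begin{itemize}
  \item A guard is unselected and has \(1+(r-1)=r\in\rho\) of them.
  \item In case~(a), a member of a group has \(0\in\sigma\) of them if it is selected, and \(1\in\rho\) otherwise. In case~(b), it has at least \(d-1\geq b\), and every such number lies in \(\sigma\cap\rho\).
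  \item A checker is unselected and has \(q+s\) of them, where \(s\) is its number of neighbors in \(D\). By the choice of \(q\), we have \(q+s\in\rho\) if and only if \(s\geq1\).
\end{itemize}
Thus \(S\) is a \((\sigma,\rho)\)-set exactly when \(D\) is valid, and Lemma~\ref{lem:column} gives the bijection.

Place the new vertices in front of \(\pi\). Removing the edges that meet \(Z\) leaves \(\Gmon\) or \(\Gsp\), together with isolated vertices. By (R1), (R2), and Lemma~\ref{lem:width}, the order has width at most \(3k+1+b\). As \(b\) is constant, the construction still takes time \(2^{O(k)}m^{O(1)}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:transfer} to the encodings of Theorems~\ref{thm:ds}, \ref{thm:variants}, and~\ref{thm:sigma-rho}.
\end{proof}

\section{Conclusion and future directions}
\label{sec:conclusion}

One copy of the assignment suffices for all the lower bounds in the main theorem of Liu and Meng. The reason is that a single interface of rank at most \(2k\) lets any number of clauses read any column of the matrix.

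The cases with finite \(\rho\) that they left open, notably Perfect Dominating Set and Perfect Code, are not settled by our construction. The number of selected row vertices adjacent to \(c_{h,j,p}\) is the Hamming distance between \(p\) and \(X^j\), which takes every value from \(0\) to \(k\) as \(p\) varies. To reach these problems by the present method, one would need a low-rank way of reading a column that keeps this number bounded.

\begin{thebibliography}{99}

\bibitem{bk}
B.~Bergougnoux and M.~M. Kant\'e.
More applications of the \(d\)-neighbor equivalence: Acyclicity and connectivity constraints.
\emph{SIAM J. Discrete Math.} 35(3), 2021.

\bibitem{bkn}
B.~Bergougnoux, T.~Korhonen, and J.~Nederlof.
Tight lower bounds for problems parameterized by rank-width.
In \emph{STACS 2023}. arXiv:2210.02117.

\bibitem{btv}
B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle.
Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems.
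\emph{Theor. Comput. Sci.} 511, 2013.

\bibitem{cygan}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{dell}
H.~Dell, T.~Husfeldt, D.~Marx, N.~Taslaman, and M.~Wahl\'en.
Exponential time complexity of the permanent and the Tutte polynomial.
\emph{ACM Trans. Algorithms} 10(4), 2014.

\bibitem{ip}
R.~Impagliazzo and R.~Paturi.
On the complexity of \(k\)-SAT.
\emph{J. Comput. Syst. Sci.} 62(2), 2001.

\bibitem{kundu}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
After ETH: Foundations of subexponential parameterized algorithms.
arXiv:2612.03668, 2026.

\bibitem{liu-meng}
C.~Liu and B.~Meng.
Lower bounds for domination-type problems parameterized by rank-width.
arXiv:2608.18854, 2026.

\bibitem{molter}
H.~Molter.
Running-time lower bounds under \(\mathrm{FPT}\neq\mathrm W[1]\).
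arXiv:2611.26080, 2026.

\bibitem{oum-seymour}
S.~Oum and P.~Seymour.
Approximating clique-width and branch-width.
\emph{J. Combin. Theory Ser. B} 96(4), 2006.

\bibitem{telle}
J.~A. Telle.
Complexity of domination-type problems in graphs.
\emph{Nordic J. Comput.} 1(1), 1994.

\end{thebibliography}

\end{document}
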